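\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\usepackage{hyperref}
\usepackage[margin=2cm]{geometry}

\newcommand{\VEV}[1]{\langle #1 \rangle}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\del}{\partial}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\order}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\begin{document}

\title{The semi-classical energy of closed Nambu-Goto strings\\ of general shape and spin}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the semi-classical correction to the energy of every smooth closed Nambu-Goto string without cusps, stationary or not. It is a double integral over the two curves that describe the left- and right-movers, and it agrees with the Polchinski-Strominger action. From it we obtain the intercept of the leading Regge trajectory for angular momenta in more than two planes. The intercept is given by a finite-dimensional minimization, which we solve completely for three and four planes. We also show that, after a discrete gauge symmetry is imposed, the excitations of the string rotating in two planes match those of the critical string.
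\end{abstract}

\section{Introduction}

Consider a closed Nambu-Goto string of tension $\gamma$ in $D$-dimensional Minkowski space, with large angular momenta $J_1 \geq J_2 > 0$ in two orthogonal planes. Its lowest states lie on the trajectory
\beq
\label{eq:HS}
 E^2 = 4\pi\gamma (J_1 + J_2 - 2a), \qquad
 a = \frac{D-2}{24} - \frac{26-D}{24} \left( \frac{J_1+J_2}{2\sqrt{J_1 J_2}} - 1 \right).
\eeq
Hellerman and Swanson \cite{HS} found this from the Polchinski-Strominger (PS) action \cite{PS}. Kozo\v{n} and Zahn \cite{KZ} obtained it from the Nambu-Goto action alone, by quantizing the normal fluctuations and renormalizing in a locally covariant way. The folded string, $J_2 = 0$, was later treated by placing masses at the folds \cite{SW}. These results are limited in two respects:
\begin{itemize}
\item For $D \geq 7$, a generic state has angular momenta in more than two planes. To our knowledge, the intercept of such states has not been computed by either method.
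\item The calculation in \cite{KZ} rests on the explicit modes of one family of stationary solutions. It does not apply to other strings of the same mass, nor to any string in $D=4$.
\end{itemize}

Here we remove both limitations. A classical closed string at rest is described by two closed curves $\vec n_\pm$ on the unit sphere $S^{D-2}$ \cite{KT}. It is non-degenerate, i.e., free of cusps and folds, when the curves are disjoint. For every smooth non-degenerate solution, we show that the semi-classical shift of $E^2$ is $-8\pi\gamma a$, with
\beq
\label{eq:Main}
 a = \frac{D-2}{24} - \frac{26-D}{12}\, I, \qquad
 I = \frac{1}{4\pi^2} \oint \oint \frac{\ud \vec n_+ \cdot \ud \vec n_-}{|\vec n_+ - \vec n_-|^2}.
\eeq

We apply this to angular momenta $J_1 \geq \dots \geq J_r > 0$ in any number $r \geq 2$ of planes. With $\ell = \lceil r/2 \rceil$ and $J_{r+1} = 0$, set
\beq
\label{eq:Def_b}
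 J = \sum_{n=1}^{\ell} n (J_{2n-1} + J_{2n}), \qquad b_n = \frac{n (J_{2n-1} - J_{2n})}{J}.
\eeq
For $D \leq 26$, we find the leading trajectory
\beq
\label{eq:Trajectory}
 E^2 = 4\pi\gamma (J - 2a), \qquad
 a = \frac{D-2}{24} - \frac{26-D}{48\pi} \min \int_0^{2\pi} \frac{F'(x)^2}{F(x)^2} \ud x.
\eeq
The minimum is over complex $c_n$ and real $z_n$, where
\beq
\label{eq:Moduli}
 F(x) = 1 - \Re \sum_{n=1}^\ell c_n e^{inx}, \qquad |c_n|^2 + z_n^2 = b_n^2, \qquad \sum_{n=1}^\ell z_n = 0.
\eeq
For $r=2$ this is \eqref{eq:HS}. For $r>2$ there is in general a continuum of inequivalent classical ground states, among which the quantum correction selects. We determine the minimum for all angular momenta if $r \leq 4$, and in an open region of angular momenta for every $r$. For example, for $r=3$ and $2J_3 \geq J_1 - J_2$,
\beq
\label{eq:ThreePlanes}
 a = \frac{D-2}{24} - \frac{26-D}{6} \left( \frac{J_1 + J_2 + 2J_3}{\sqrt{2J_1^2 + 2J_2^2 + 4J_3(J_1+J_2)}} - 1 \right).
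\eeq

We work in the framework of \cite{BRZ, Zahn, KZ}. The embedding is written as $X = \bar X + \gamma^{-\frac12} \vp$, with $\bar X$ a classical solution and $\vp$ normal to it. The action is truncated at second order in $\vp$, and Wick squares are defined by subtracting the Hadamard parametrix \cite{HW}. All our statements concern this one-loop order. We read them in the usual way, as the $\order(J^0)$ term of an expansion at fixed ratios of the $J_k$, and do not estimate higher orders. The calculation is possible in general because the fluctuation equation reduces to the free wave equation, and because the coefficient of the logarithm in the parametrix is just a product of two projectors.

Let us relate \eqref{eq:Main} to earlier work. Up to a factor, $I$ is the PS action of one period of the solution, so \eqref{eq:Main} is the expected answer. The one-loop equivalence of the Nambu-Goto and Polyakov path integrals was discussed in \cite{FT}. General arguments that all consistent quantizations agree at this order were given in \cite{AK, HMMS}, and expansions around a long straight string were compared in \cite{DFG, AK}. It was also noted in \cite{HS} that the conformal anomaly of $D-2$ scalars explains the $D$-dependence of the coefficient of $I$. What we add is a derivation of the full coefficient from the physical fluctuations, for solutions of arbitrary shape, together with the trajectories \eqref{eq:Trajectory}. For the trajectories of the critical closed string, see \cite{BM}.

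In the next section, we solve the fluctuation equation and construct the parametrix. Section~\ref{sec:Hamiltonian} derives \eqref{eq:Main} for rotating solutions, where the energy is defined exactly as in \cite{KZ}. This suffices for the Regge trajectories, which are the subject of Section~\ref{sec:Regge}. Section~\ref{sec:General} treats general solutions by a second, independent calculation. In Section~\ref{sec:Spectrum}, we resolve the mismatch of excitation spectra reported in \cite{KZ}, using an idea from \cite{DHZ}. Two appendices contain the minimization for three and four planes and a derivation of the trace anomaly.

\section{Perturbations of classical closed strings}
\label{sec:Perturbations}

We use the signature $(-+\dots+)$ and the coordinates $\sigma^\pm = \tau \pm \sigma$, with $\sigma$ of period $2\pi$. We write $\del_\pm = \frac12 (\del_0 \pm \del_1)$ and $\ud^2 x = \ud\tau \ud\sigma$. In its rest frame, a classical solution of energy $2\pi\gamma R$ can be parameterized such that \cite{KT}
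\beq
\label{eq:Background}
 \del_\pm \bar X = u_\pm(\sigma^\pm) = \frac R2 \left( 1, \vec n_\pm(\sigma^\pm) \right), \qquad |\vec n_\pm| = 1, \qquad \int_0^{2\pi} \vec n_\pm(s) \ud s = 0.
\eeq
The $\vec n_\pm$ are $2\pi$-periodic, and we assume them to be smooth. The induced metric is $\bar g_{\mu\nu} = e^\phi \eta_{\mu\nu}$, where
\beq
 \kappa := u_+ \cdot u_- = - \tfrac12 e^\phi = - \tfrac18 R^2 |\vec n_+ - \vec n_-|^2.
\eeq
Non-degeneracy means that $\kappa$ has no zeros. This is the generic situation for $D \geq 5$. It holds on an open set of solutions for $D=4$ and never for $D=3$ \cite{JNO, NT}.

We call a field \emph{periodic} if it is $2\pi$-periodic in $\sigma^+$ and $\sigma^-$ separately. Such a field lives on a torus $\T$, which corresponds to a $\tau$-interval of length $\pi$. Since $u_+' \cdot u_-' / \kappa = \del_+\del_-\phi + \del_+\phi \, \del_-\phi$, the integral in \eqref{eq:Main} is
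\beq
\label{eq:I_phi}
 I = - \frac{1}{4\pi^2} \int_\T \del_+\phi \, \del_-\phi \, \ud^2 x.
\eeq

The projectors on the tangent and the normal space are
\beq
 Q Y = \kappa^{-1} \left( u_+ \, (u_- \cdot Y) + u_- \, (u_+ \cdot Y) \right), \qquad P = 1 - Q.
\eeq
The normal connection is $\nabla = P \del$, and the second fundamental form has the components $K_\pm = P u_\pm'$. For a constant vector $c$, the definitions give
\beq
\label{eq:Frame}
 u_\pm' = \del_\pm\phi \, u_\pm + K_\pm, \qquad \nabla_\pm (Pc) = - \kappa^{-1} (u_\mp \cdot c) K_\pm.
\eeq

It is useful to admit fluctuations $Y$ that are not normal. We expand the Nambu-Goto action $-2\gamma \int (g_{+-}^2 - g_{++} g_{--})^{1/2} \ud^2 x$ with $X = \bar X + \gamma^{-\frac12} Y$. The second order term is
\beq
\label{eq:S0}
 \mathcal{S}^0 = 2 \int \left( \del_+ Y \cdot \del_- Y - \frac{2}{\kappa} \, C_+Y \, C_-Y \right) \ud^2 x = - \frac12 \int Y \cdot L Y \, \ud^2 x, \qquad C_\pm Y := u_\pm \cdot \del_\pm Y,
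\eeq
where the symmetric operator $L$ is, by \eqref{eq:Frame},
\beq
\label{eq:L}
 L Y = 4 P \del_+\del_- Y - \frac{4}{\kappa} \left( K_+ \, C_- Y + K_- \, C_+ Y \right).
\eeq
Its range is normal, so $L = PLP$. For normal $\vp$, we have $C_\pm \vp = - K_\pm \cdot \vp$ and $\del_\pm \vp = \nabla_\pm \vp - \kappa^{-1} (K_\pm \cdot \vp) u_\mp$. Inserting this in \eqref{eq:S0} shows that, on normal fields,
\beq
\label{eq:mu}
 L = \nabla_0^2 - \nabla_1^2 + \mu, \qquad \mu = \frac{2}{\kappa} \left( K_+ \otimes K_- + K_- \otimes K_+ \right), \qquad \Tr \mu = 4 \del_+\del_-\phi = e^\phi \cR.
\eeq
Here $\cR$ is the scalar curvature and $e^{-\phi} \mu$ is the mass matrix.

By \eqref{eq:L}, $\vp = PY$ solves $L\vp = 0$ whenever
\beq
\label{eq:Solutions}
 Y = y_+(\sigma^+) + y_-(\sigma^-) + p \tau, \qquad C_\pm Y = 0,
\eeq
with $2\pi$-periodic $y_\pm$ and constant $p$. Every solution is of this form. To see this, let $\vp$ be a normal solution and set $Y = \vp + \alpha u_+ + \beta u_-$. The conditions $C_\pm Y = 0$ read
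\beq
\label{eq:alpha_beta}
 \kappa \, \del_+ \beta = K_+ \cdot \vp, \qquad \kappa \, \del_- \alpha = K_- \cdot \vp,
\eeq
and are solved by integrating along null lines from $\tau = 0$. Then $P \del_+\del_- Y = 0$ by \eqref{eq:L}, and $u_\pm \cdot \del_+\del_- Y = \del_\mp C_\pm Y = 0$. Thus $\del_+\del_- Y = 0$, which gives \eqref{eq:Solutions}.

For two such fields, \eqref{eq:alpha_beta} implies
\[
 Y \cdot \del_+ \tilde Y = \vp \cdot \nabla_+ \tilde\vp + \del_+ (\kappa \beta \tilde\alpha), \qquad
 Y \cdot \del_- \tilde Y = \vp \cdot \nabla_- \tilde\vp + \del_- (\kappa \alpha \tilde\beta).
\]
When we add and antisymmetrize these, the extra terms combine to a $\sigma$-derivative. The symplectic form is therefore that of free fields,
\beq
\label{eq:Symplectic}
 \varsigma(\vp, \tilde\vp) := \int_0^{2\pi} \left( \vp \cdot \nabla_0 \tilde\vp - \nabla_0 \vp \cdot \tilde\vp \right) \ud\sigma = \int_0^{2\pi} \left( Y \cdot \del_0 \tilde Y - \del_0 Y \cdot \tilde Y \right) \ud\sigma.
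\eeq

Over one period, $\vp$ changes by $\pi P p$. This vanishes identically only for $p=0$. Indeed, $K_\pm^2 = u_\pm'^2$ is non-zero for some $\sigma^\pm$, so $Pp \equiv 0$ and \eqref{eq:Frame} force $u_\mp \cdot p \equiv 0$. The periodic solutions are thus those with $p=0$. The translations $Pc$ and the momenta $p$ form $D$ canonical pairs. As in \cite{KZ}, we fix the total momentum and omit these pairs.

We now turn to the parametrix. Only the symmetric part $w(x,x')$ of two-point functions is needed. Square brackets will denote the coinciding point limit, primed derivatives act on $x'$, and $\Delta^\pm = \sigma^\pm - \sigma'^\pm$. Wick squares are computed from $w-h$, where
\beq
\label{eq:Parametrix}
 h = - \frac{1}{4\pi} V \log \frac{|\rho|}{\Lambda^2}, \qquad \rho = - \frac12 e^{\psi} \Delta^+ \Delta^-.
\eeq
Here $\rho$ is the Synge world function of $\bar g$, $\Lambda$ is a fixed length, and $\psi(x,x')$ is smooth and symmetric. Along a null geodesic, $e^\phi \ud\sigma^\pm$ is an affine parameter. Hence, for $\Delta^\mp = 0$, $e^\psi$ is the mean of $e^\phi$ over the coordinate segment from $x'$ to $x$. Expanding this mean gives
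\beq
\label{eq:psi}
 [\psi] = \phi, \qquad [\del_\pm \psi] = \tfrac12 \del_\pm \phi, \qquad [\del_\pm \del'_\pm \psi] = \tfrac16 \del_\pm^2 \phi - \tfrac{1}{12} (\del_\pm \phi)^2.
\eeq

The Hadamard coefficient $V$ is determined by $[V] = 1$ and the smoothness of $Lh$. The latter requires $LV = 0$, and $\nabla_\pm V = 0$ for $\Delta^\mp = 0$. The solution is
\beq
\label{eq:V}
 V(x,x') = P(x) P(x').
\eeq
Indeed, $L(Pc) = 0$ for constant $c$. If $c$ is normal at $x'$ and $\Delta^\mp = 0$, then $u_\mp \cdot c = 0$ also at $x$, so $\nabla_\pm (Pc) = 0$ by \eqref{eq:Frame}.

\section{The world-sheet Hamiltonian of rotating strings}
\label{sec:Hamiltonian}

We call a solution \emph{rotating} if $u_\pm' = \Omega u_\pm$, where $\Omega$ generates rotations in $r$ orthogonal spatial planes with positive integer angular velocities $\omega_1, \dots, \omega_r$. Then $\phi$ depends on $\sigma$ only. The elliptic strings of \cite{KZ} have $r=2$ and $\omega_1 = \omega_2 = 1$.

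Let $f$ be the components of $\vp$ in a co-rotating orthonormal frame. Then $\nabla_0 f = \dot f + A_0 f$ with $A_0 = P \Omega P$, and the free Hamiltonian is
\beq
\label{eq:H0}
 H^0 = \frac12 \int_0^{2\pi} \left( \dot f^2 + (\nabla_1 f)^2 + f^T (\mu + A_0^2) f \right) \ud\sigma.
\eeq
On solutions, the associated bilinear form equals $\frac12 \varsigma(\dot f, \tilde f)$. A shift of $\tau$ is a target space time translation combined with the rotation generated by $\Omega$. As in \cite{Zahn, KZ}, the corrections to the energy and the angular momenta thus satisfy $R E^q = H + \sum_k \omega_k J_k^q$. To the order considered, this gives
\beq
\label{eq:E_H}
 E^2 = 4\pi\gamma \Big( \sum_k \omega_k J_k - 2a \Big), \qquad a = - \tfrac12 \VEV{H^0}.
\eeq

We need the number of modes of each frequency, but not their explicit form. Consider the periodic solutions with $\dot f = -i\omega f$ and $\omega > 0$, modulo translations, with the Hermitian form $i \varsigma(\bar f, f)$. They arise from fields $Y$ with $(\del_0 - \Omega) Y = -i\omega Y$. Before the constraints are imposed, such fields are spanned, modulo constants, by
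\beq
 \zeta e^{-im\sigma^\pm}, \qquad \Omega \zeta = i\lambda \zeta, \qquad m = \omega - \lambda \in \Z \setminus \{0\}.
\eeq
By \eqref{eq:Symplectic}, these have the norm $4\pi m \, \bar\zeta \cdot \zeta$. The eigenvalues $\lambda$ are $\pm\omega_k$ and $0$. The last has multiplicity $D-2r$ and includes the time direction. Each chirality thus contributes $D - 1 - \#\{k : \omega_k \geq \omega\}$ positive and $1 + \#\{k : \omega_k > \omega\}$ negative directions.

The function $C_\pm Y$ is a multiple of $e^{-i\omega\sigma^\pm}$. By \eqref{eq:Symplectic}, it vanishes if and only if $Y$ is orthogonal to $e^{-i\omega\sigma^\pm} u_\pm$. These two fields span a null plane and are annihilated by $P$. Passing to the orthogonal complement and dividing by this plane removes two positive and two negative directions. The numbers of modes of positive and of negative norm are therefore
\beq
\label{eq:Multiplicities}
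 d^+_\omega = 2(D-2) - 2 \, \#\{k : \omega_k \geq \omega\}, \qquad d^-_\omega = 2 \, \#\{k : \omega_k > \omega\}.
\eeq

A mode of negative norm is the complex conjugate of a correctly normalized mode of frequency $-\omega$. Such modes do not occur for elliptic strings, and we interpret them in the next section. We evaluate $H^0$ in the Fock vacuum of all oscillators. Since only finitely many frequencies fail to be positive, this state has the short-distance behavior of a ground state. Modes of frequency zero do not contribute to $H^0$. Splitting the points by $t$ in the time direction, we find for the contribution of $w$
\beq
\label{eq:ModeSum}
 \frac12 \sum_{\omega \geq 1} \omega \left( d^+_\omega - d^-_\omega \right) \cos \omega t = - \frac{D-2}{t^2} - \frac{D-2}{12} - \sum_k \omega_k^2 + \order(t^2).
\eeq
Here we used $\sum_{\omega \leq \omega_k} \omega + \sum_{\omega < \omega_k} \omega = \omega_k^2$.

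From this we have to subtract $\frac12 \int \cD h \, \ud\sigma$, where $\cD = \Tr ( \del_0 \del_0' + \nabla_1 \nabla_1' + \mu + A_0^2 )$ in the co-rotating frame. For $\sigma = \sigma'$, \eqref{eq:V} gives
\beq
 \Tr V = \Tr ( P e^{t\Omega} ) = D - 2 + \tfrac12 \nu t^2 + \order(t^4),
\eeq
with
\beq
 \nu = \Tr (P\Omega^2) = \Tr \Omega^2 + \frac{2}{\kappa} \, u_+' \cdot u_-' = - 2 \sum_k \omega_k^2 - \tfrac12 \left( \phi'' + \phi'^2 \right).
\eeq
From \eqref{eq:Frame} we get $[\nabla_1 V] = 0$ and $\Tr [\nabla_1 \nabla_1' V] = - \frac12 \Tr\mu$. From $P \Omega u_\pm = K_\pm$ we get $\Tr A_0^2 = \nu + \frac12 \Tr\mu$. It follows that $[\cD V] = \Tr\mu = -\phi''$, and
\beq
\label{eq:Dh}
 - 4\pi \cD h = \frac{4(D-2)}{t^2} - 2\nu + \frac{D-2}{6} \left( \phi'' - \frac12 \phi'^2 \right) - \phi'' \left( \phi + \log \frac{t^2}{2\Lambda^2} \right) + o(1).
\eeq
The first two terms come from derivatives acting on $\log|\Delta^+\Delta^-|$. Of these, $\del_0\del_0'$ yields $2(D-2)/t^2 - 3\nu$, and $\nabla_1\nabla_1'$ yields $2(D-2)/t^2 + \nu$. The third term comes from two derivatives acting on $\psi$, cf.\ \eqref{eq:psi}, and the last one from $[\cD V]$.

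Upon integration over $\sigma$, the scale $\Lambda$ drops out:
\beq
\label{eq:Dh_int}
 \frac12 \int_0^{2\pi} \cD h \, \ud\sigma = - \frac{D-2}{t^2} - \sum_k \omega_k^2 - \frac{1}{8\pi} \left( 1 - \frac{D-2}{12} + 1 \right) \int_0^{2\pi} \phi'^2 \ud\sigma + o(1).
\eeq
The terms $\sum_k \omega_k^2$ cancel between \eqref{eq:ModeSum} and \eqref{eq:Dh_int}, and we obtain
\beq
\label{eq:H0_result}
 \VEV{H^0} = - \frac{D-2}{12} + \frac{26-D}{96\pi} \int_0^{2\pi} \phi'^2 \ud\sigma.
\eeq
For rotating solutions, \eqref{eq:I_phi} reads $I = \frac{1}{16\pi} \int \phi'^2 \ud\sigma$. With \eqref{eq:E_H}, this proves \eqref{eq:Main} for them.

As a check, take $e^\phi \propto 1 - \cos 2\theta \cos 2\sigma$ and $D=5$. Then \eqref{eq:Dh_int} equals $-\frac{3}{t^2} - \frac14 - \frac78 (\tan\theta + \cot\theta)$, which is the planar subtraction term found in \cite{KZ}.

\section{The Regge trajectory for arbitrary angular momenta}
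\label{sec:Regge}

We first determine the classical solutions of least energy for given $J_1, \dots, J_r$. The spatial part of any solution \eqref{eq:Background} can be expanded, up to a constant, as
\beq
 \vec X = \sum_\pm \sum_{n \geq 1} \frac{1}{\sqrt{4\pi\gamma n}} \left( \alpha_n^\pm e^{-in\sigma^\pm} + \text{c.c.} \right), \qquad \alpha_n^\pm \in \mathbb{C}^{D-1}.
\eeq
Averaging $|\vec n_\pm|^2 = 1$, and writing the angular momentum tensor as $i\cJ$, we find
\beq
\label{eq:Charges}
 \sum_n n |\alpha_n^+|^2 = \sum_n n |\alpha_n^-|^2 = \frac{E^2}{8\pi\gamma}, \qquad
 \cJ = \sum_{n, \pm} \left( \alpha_n^\pm \alpha_n^{\pm\dagger} - \bar\alpha_n^\pm \bar\alpha_n^{\pm\dagger} \right).
\eeq
The Hermitian matrix $\cJ$ has the non-zero eigenvalues $\pm J_k$. Let $W_0$ be its positive spectral subspace. For $m \geq 1$, choose a subspace $W_m \subset W_0$ of dimension $\max(r-2m, 0)$ that is orthogonal to all $\alpha_n^\pm$ with $n \leq m$. The min-max principle and \eqref{eq:Charges} give
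\beq
\label{eq:KyFan}
 \sum_{k > 2m} J_k \leq \Tr_{W_m} \cJ \leq \sum_{n > m} \left( |\alpha_n^+|^2 + |\alpha_n^-|^2 \right).
\eeq
Summing over $m \geq 0$, we obtain $E^2 \geq 4\pi\gamma J$, with $J$ as in \eqref{eq:Def_b}.

Suppose that equality holds. By the first inequality in \eqref{eq:KyFan}, $W_m$ is then spanned by eigenvectors with the eigenvalues $J_{2m+1}, \dots, J_r$. By the second, it contains all $\alpha_n^\pm$ with $n > m$. Hence amplitudes with different $n$ are orthogonal, and the Gram matrix of $\alpha_n^+, \alpha_n^-$ has the eigenvalues $J_{2n-1}, J_{2n}$. All bilinear products of amplitudes vanish, because $\overline{W_0}$ is orthogonal to $W_0$. The solution is therefore rotating, with
\beq
 \omega_k = \lceil k/2 \rceil.
\eeq
Conversely, such amplitudes define a solution whenever the first equality in \eqref{eq:Charges} holds, since $|\del_\pm \vec X|$ is then constant.

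We parameterize the Gram matrices by
\beq
 c_n = \frac{2n}{J} \alpha_n^{+\dagger} \alpha_n^-, \qquad z_n = \frac{n}{J} \left( |\alpha_n^+|^2 - |\alpha_n^-|^2 \right).
\eeq
The conditions just found are exactly those in \eqref{eq:Moduli}, and $e^\phi = \frac12 R^2 F(2\sigma)$. As $\sum_n b_n \leq 1 - 2J_2/J < 1$, all these solutions are non-degenerate. Section~\ref{sec:Hamiltonian} applies to each of them, with
\beq
\label{eq:I_F}
 I = \frac{1}{4\pi} \int_0^{2\pi} \frac{F'^2}{F^2} \ud x.
\eeq
For $D \leq 26$, the lowest semi-classical energy belongs to the smallest $I$. This is \eqref{eq:Trajectory}.

We can now interpret the modes of negative frequency, taking the $J_k$ distinct. For $\omega_k > \omega_j$, there is an infinitesimal rotation mixing the planes $j$ and $k$ that has the frequency $\omega_k - \omega_j$. By \eqref{eq:Symplectic}, its norm is a positive multiple of $J_k - J_j < 0$. The number of pairs with $\omega_k - \omega_j = \omega$ is precisely $d^-_\omega$. These modes thus move the state within its $SO(D-1)$ multiplet and do not signal an instability. Leaving them unexcited selects the highest weight vector, for which the $J_k$ in \eqref{eq:E_H} label the representation.

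To study the minimum, we use standard tools from the theory of orthogonal polynomials on the circle \cite{Simon}. By the Fej\'er-Riesz theorem, $F(x)$ is a multiple of $|\Phi(e^{ix})|^2$, where $\Phi(z) = \prod_{j=1}^\ell (1 - \zeta_j z)$ and $|\zeta_j| < 1$. Then $F'/F = -2 \Im (z\Phi'/\Phi)$. With the scalar product defined by the measure $|\Phi|^{-2} \ud x / 2\pi$, we get the algebraic expression
\beq
\label{eq:I_roots}
 I = \| z \Phi' \|^2 = \sum_{j,k=1}^\ell \frac{\zeta_j \bar\zeta_k}{1 - \zeta_j \bar\zeta_k}.
\eeq

After a shift of $x$, the coefficient $t$ of $z^\ell$ in $\Phi$ lies in $[0,1)$. Both $\Phi$ and the monic polynomial $\Phi^* = z^\ell \bar\Phi$ are unit vectors. As $1/\Phi$ is holomorphic in the unit disc, $\Phi$ is orthogonal to $z, \dots, z^\ell$, and $\Phi^*$ is orthogonal to $1, \dots, z^{\ell-1}$. Hence $\Phi^* - t\Phi$ has the squared norm $1-t^2$, and its scalar product with $z\Phi'$ is $\ell t$. Comparing Fourier coefficients also shows that $|c_\ell| \leq 2t/(1+t^2)$. The Cauchy-Schwarz inequality now gives
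\beq
 I \geq \frac{\ell^2 t^2}{1-t^2} \geq \frac{\ell^2}{2} \left( \frac{1}{\sqrt{1 - |c_\ell|^2}} - 1 \right),
\eeq
with equality if $c_n = 0$ for all $n < \ell$.

Let $b = \sum_{n<\ell} b_n$. The constraints \eqref{eq:Moduli} imply $|c_\ell|^2 \geq b_\ell^2 - b^2$. If $b_\ell \geq b$, this bound is attained for $z_n = b_n$, $c_n = 0$, $n < \ell$. Therefore,
\beq
\label{eq:Imin1}
 \min I = \frac{\ell^2}{2} \left( \frac{1}{\sqrt{1 + b^2 - b_\ell^2}} - 1 \right) \qquad \text{for } b_\ell \geq b.
\eeq
This contains \eqref{eq:HS} and \eqref{eq:ThreePlanes}.

For three and four planes, there remains the case $\eps := b_1^2 - b_2^2 > 0$. Define
\beq
\label{eq:G}
 G(s) = \sqrt{\frac AB} \left( 1 + \frac{B}{4s} \right), \qquad A = (1+s)^2 + \eps, \qquad B = 8(1+s) - 3A.
\eeq
We show in Appendix~\ref{app:Minimum} that $G'$ has exactly one zero $s_*$ in $(\sqrt{1-\eps}, 1)$, and that
\beq
\label{eq:Imin2}
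 \min I = G\left( \min \left\{ s_*, \sqrt{(1+b_2)^2 - b_1^2} \right\} \right) - 2 \qquad \text{for } \ell = 2, \ b_1 > b_2.
\eeq
For $J_3 \to 0$, this tends to the value for two planes.

Two further consequences hold for all $r$. First, for $D<26$ the intercept \eqref{eq:Trajectory} is at most $\frac{D-2}{24}$, with equality if and only if $\sum_n \pm b_n = 0$ for some choice of signs. Second, the Fourier coefficients of $-\log F$ are power series in $c_n, \bar c_n$ with non-negative coefficients. Hence $I$ is maximal at $c_n = b_n$, and \eqref{eq:I_roots} at that point gives the leading trajectory for $D>26$.

\section{Generalization to non-stationary strings}
\label{sec:General}

A general solution has no conserved world-sheet Hamiltonian, but it is periodic. The role of $-\pi \VEV{H^0}$ is then played by the one-loop effective action $\Gamma$ of one period \cite{DHN}. The classical reduced action of a period is $\gamma \int_\T |\del_0 \vec X|^2 \ud^2 x = E^2/4\gamma$. The semi-classical quantization condition $E^2/4\gamma + \Gamma = 2\pi N$ thus reads
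\beq
\label{eq:BS}
 E^2 = 8\pi\gamma (N - a), \qquad a := \frac{\Gamma}{2\pi}, \qquad N \in \Z.
\eeq

We define $\Gamma$ by the action principle: its variation with the background is the expectation value of the variation of $\mathcal{S}^0$. The variation of the metric must be represented by the conserved stress tensor \cite{Moretti, HW05}. This differs from the point-split one by $\frac12 \bar g_{\mu\nu} \cA$, where
\beq
\label{eq:Anomaly}
 \cA = \frac{1}{4\pi} \left( \frac{D-2}{6} \cR - e^{-\phi} \Tr\mu \right)
\eeq
is the usual trace anomaly, cf.\ Appendix~\ref{app:Anomaly}. We vary within the solutions \eqref{eq:Background} and identify the normal spaces by orthogonal projection. The action principle is then
\beq
\label{eq:ActionPrinciple}
 \delta\Gamma = \frac12 \int_\T \left( - \Tr \left[ P \, \delta L \, P \, (w-h) \right] + e^\phi \cA \, \delta\phi \right) \ud^2 x.
\eeq
As the momentum modes are omitted, $w$ is a symmetric bi-solution of Hadamard form that is periodic in both arguments. We will show that such a $w$ exists, that \eqref{eq:ActionPrinciple} does not depend on its choice, and that it is a total variation.

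The integration constant is fixed by two conditions. For the circular rotating string, $\Gamma = -\pi\VEV{H^0} = \frac{\pi}{12}(D-2)$. Furthermore, each additional target space dimension adds a decoupled massless scalar. It contributes its Casimir energy and its Liouville action \cite{Polyakov}, which amount to
\beq
\label{eq:Scalar}
 \Gamma_s = \frac{\pi}{12} + \frac{\pi}{6} I.
\eeq

We begin with the construction of $w$. Let $g(s) = -\frac{1}{4\pi} \log |2 \sin \frac s2|$ be the two-point function of a chiral scalar. The vector
\beq
\label{eq:k}
 k(s,s') = g'(s-s') \left( u_+(s) - u_+(s') \right), \qquad k(s,s) = - \frac{1}{4\pi} u_+'(s),
\eeq
is smooth and periodic. We seek a smooth, periodic, symmetric bi-tensor $S_+(s,s')$ with $C_+ S_+ = -k$. On periodic functions of $\sigma^+$, the operator $C_+$ has a right inverse. Namely, let $e_0$ be the unit time vector and $\chi_0$ the mean of $\chi$. We take for $C_+^{-1} \chi$ the primitive, with mean zero, of
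\[
 - \frac 2R \chi \, e_0 + \frac{4}{R^2} \chi_0 \, u_+.
\]
This primitive is periodic by \eqref{eq:Background}. The function $C_+' k = - g''(s-s') \, u_+(s) \cdot u_+(s')$ is symmetric. Denoting by $k^T$ the transpose in both argument and index, we may thus take
\beq
 S_+ = - C_+^{-1} k - C_+'^{-1} k^T + C_+^{-1} C_+'^{-1} C_+' k.
\eeq
With $S_-$ defined in the same way, we set
\beq
\label{eq:w}
 w(x,x') = P(x) \sum_\pm \left( g(\Delta^\pm) + S_\pm(\sigma^\pm, \sigma'^\pm) \right) P(x').
\eeq
The operator $C_\pm$ maps the sum to $g'(\Delta^\pm) u_\pm(\sigma'^\pm)$, which is annihilated by $P(x')$. By \eqref{eq:L}, $w$ is a bi-solution. By \eqref{eq:Parametrix} and \eqref{eq:V}, $w-h$ is smooth near the diagonal, with
\beq
\label{eq:w-h}
 w - h = P(x) (S_+ + S_-) P(x') + \frac{1}{4\pi} V \left( \psi - \log 2\Lambda^2 \right) + \order(\Delta^2).
\eeq
By \eqref{eq:mu}, $P \, \delta L \, P$ is a first order operator, so the remainder does not contribute to \eqref{eq:ActionPrinciple}.

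Next, we vary the identity $L = PLP$, obtaining $P \, \delta L \, P = \delta L + \delta Q \, L + L \, \delta Q$. For periodic fields $Y$, $\tilde Y$ that are held fixed, \eqref{eq:S0} then gives
\beq
\label{eq:Master}
 \int_\T P\tilde Y \cdot \delta L \, P Y \, \ud^2 x = \int_\T \left( 4 \, \delta \left( \kappa^{-1} C_+ Y \, C_- \tilde Y \right) + LY \cdot \delta Q \, \tilde Y \right) \ud^2 x + (Y \leftrightarrow \tilde Y).
\eeq
If $Y$ and $\tilde Y$ both satisfy \eqref{eq:Solutions}, every term on the right vanishes. Two choices of $w$ differ by a smooth periodic bi-solution, i.e., by a limit of sums of products of periodic solutions. Hence \eqref{eq:ActionPrinciple} is independent of the choice.

Now let $Y$ and $\tilde Y$ be arbitrary periodic functions of $\sigma^+$ alone. Then $C_- Y = C_- \tilde Y = 0$ on every background, so the first term on the right of \eqref{eq:Master} again vanishes. In the second, we have
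\[
 LY = - \frac{4}{\kappa} K_- \, C_+ Y, \qquad P \, \delta Q \, \tilde Y = \frac{1}{\kappa} P \left( \delta u_+ \, (u_- \cdot \tilde Y) + \delta u_- \, (u_+ \cdot \tilde Y) \right).
\]
We apply this to the Fourier series of $S_+$. By \eqref{eq:k}, this replaces $(C_+ Y) \, \tilde Y$ by $\frac{1}{4\pi} u_+'$. Since $u_+ \cdot u_+' = 0$ and $u_- \cdot u_+' = \kappa \del_+\phi$, the contribution of $S_+$ to $\delta\Gamma$ is
\beq
 \frac1\pi \int_\T \del_+\phi \, \frac{K_- \cdot \delta u_+}{\kappa} \ud^2 x = - \frac1\pi \int_\T \del_+\del_-\phi \, \frac{u_- \cdot \delta u_+}{\kappa} \ud^2 x,
\eeq
where we used $K_-/\kappa = \del_-(u_-/\kappa)$. The contribution of $S_-$ is obtained by exchanging $+$ and $-$. In the sum, the fractions combine to $\delta\kappa/\kappa = \delta\phi$. By \eqref{eq:I_phi},
\beq
 \int_\T \delta\phi \, \del_+\del_-\phi \, \ud^2 x = 2\pi^2 \delta I,
\eeq
so $S_+$ and $S_-$ together contribute $-2\pi \delta I$.

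On the second term in \eqref{eq:w-h}, the variation of the connection has no effect, because it is traceless and $[\nabla V] = 0$. This term thus contributes
\beq
 - \frac{1}{8\pi} \int_\T \left( \phi - \log 2\Lambda^2 \right) \delta \Tr\mu \, \ud^2 x = - \pi \delta I.
\eeq
Finally, \eqref{eq:mu} gives $e^\phi \cA = \frac{D-8}{6\pi} \del_+\del_-\phi$. Collecting the three contributions, we obtain
\beq
\label{eq:deltaGamma}
 \delta\Gamma = \left( -2 - 1 + \frac{D-8}{6} \right) \pi \, \delta I = - \frac{26-D}{6} \pi \, \delta I.
\eeq

To integrate this, we add four spatial dimensions. Let $\vec m_\pm$ describe the circular string in these dimensions, so that $\vec m_+ \cdot \vec m_- = 0$. The curves
\[
 \cos\vartheta \, \vec n_\pm \oplus \sin\vartheta \, \vec m_\pm, \qquad 0 \leq \vartheta \leq \tfrac\pi2,
\]
satisfy \eqref{eq:Background} and are disjoint for all $\vartheta$. They connect the given solution to the circular string, for which $I=0$. We integrate \eqref{eq:deltaGamma} in dimension $D+4$ along this path and subtract four times \eqref{eq:Scalar}. The result is
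\beq
 \Gamma = \frac{\pi}{12} (D-2) - \frac{\pi}{6} (26-D) I,
\eeq
which proves \eqref{eq:Main} in general. Of Section~\ref{sec:Hamiltonian}, only the value for the circular string was used. The agreement with \eqref{eq:H0_result} on all other rotating solutions is therefore a check of both calculations.

We give two non-stationary examples. Reversing the orientation of $\vec n_-$ turns a rotating solution into a pulsating one and changes the sign of $I$. For $D \geq 5$, the correction to $\frac{D-2}{24}$ thus occurs with both signs, unless $D=26$. For an example in $D=4$, let $j_0 < \pi$ be the first zero of the Bessel function of order zero. With $\chi_\pm = j_0 \sin\sigma^\pm$, the curves
\[
 \vec n_+ = (\cos\chi_+, \sin\chi_+, 0), \qquad \vec n_- = (-\cos\chi_-, 0, \sin\chi_-)
\]
have mean zero and are disjoint. Each is an arc traversed back and forth, so $I=0$ and $a = \frac{1}{12}$.

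\section{The spectrum of physical excitations}
\label{sec:Spectrum}

It was observed in \cite{KZ} that the elliptic string has excitations of frequency one, which seem to violate level matching even for $D=26$. For the folded string in $D=3$, Dubovsky, Hern\'andez-Chifflet and Zare \cite{DHZ} pointed out that a residual $\Z_2$ gauge symmetry must be imposed. We apply their idea to the elliptic string and compare the multiplicities at every excitation level.

The elliptic string satisfies $e^{\pi\Omega} \bar X(\tau, \sigma - \pi) = \bar X(\tau, \sigma)$. Up to a reparametrization, the rotation $e^{\pi\Omega}$ thus preserves the background and acts as $\vp(\tau,\sigma) \mapsto e^{\pi\Omega} \vp(\tau, \sigma-\pi)$. Periodic fields satisfy $\vp(\tau, \sigma-\pi) = \vp(\tau-\pi, \sigma)$, so a mode of frequency $\omega$ is multiplied by $(-1)^\omega$. On physical states, this action has to agree with $e^{i\pi J}$, where $J = J_1 + J_2$. Taking the oscillator vacuum to be even, as in \cite{DHZ}, we find that an excitation of total frequency $n$ is allowed only if
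\beq
\label{eq:Selection}
 J + n = 2N, \qquad N \in \Z.
\eeq
This is consistent with \eqref{eq:BS}. The zero-frequency modes only change $J_1 - J_2$ and the position in a $U(2)$ multiplet. By \eqref{eq:Multiplicities}, the number of multiplets with highest weight $(J_1, J_2)$ at level $N$ is therefore the coefficient of $q^n$ in
\beq
\label{eq:Count}
 (1-q)^4 \prod_{m \geq 1} (1-q^m)^{-2(D-2)}.
\eeq

Now consider the covariantly quantized string with $D=26$ and $a=1$. The physical states of one chirality, modulo null states, have the character $\prod_m (1-q^m) / \det(1 - q^m O)$, with $O \in SO(D-1)$ \cite{CT}. Let $O$ have the eigenvalues $y_1^{\pm1}, y_2^{\pm1}, 1, \dots, 1$, and set $x_k = q y_k$. The character becomes
\beq
 \frac{Z(q;x)}{(1-x_1)(1-x_2)}, \qquad Z(q;x) = \prod_{m \geq 1} \frac{(1-q^m)^{6-D}}{\prod_{k=1}^2 (1 - q^m x_k)(1 - q^{m+1}/x_k)}.
\eeq
The power of $q$ now counts the level minus the angular momentum. Each coefficient of $Z$ is a Laurent polynomial in $x$. At level $N$, a monomial $q^j x_1^{i_1} x_2^{i_2}$ of $Z$ is multiplied by the complete symmetric polynomial $s_k(x_1, x_2)$ of degree $k = N - j - i_1 - i_2$.

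We multiply the two chiralities at equal level. By the Clebsch-Gordan rule, $s_k s_{k'}$ contains each highest weight $(k + k' - i, i)$ with $0 \leq i \leq \min(k,k')$ exactly once. For fixed $n$, only finitely many monomials matter, so $k - N$, $k' - N$ and $i - J_2$ are bounded. Once $J_2$ and $J_1 - J_2$ are large enough, each pair of monomials of total degree $n$ in $q$ thus contributes exactly one multiplet $(J_1, J_2)$. The multiplicity is then the coefficient of $q^n$ in $Z(q;1)^2$, which is \eqref{eq:Count}.

The two spectra thus agree. In particular, the excitations of frequency one found in \cite{KZ} are physical, but they occur for odd $J$. For a scalar excitation, one chirality carries $\frac{J+1}{2}$ planar quanta, and the other carries $\frac{J-1}{2}$ planar quanta and the scalar one.

\section{Conclusion}

We evaluated the one-loop energy of all smooth non-degenerate closed Nambu-Goto strings, using only the physical fluctuations and locally covariant renormalization. The result \eqref{eq:Main} extends the agreement with the PS action found in \cite{KZ} from one family of shapes to all of them. It determines the intercept of the leading Regge trajectory for any number $r \geq 2$ of planes. For $r \leq 4$, the answer is given by \eqref{eq:Imin1} and \eqref{eq:Imin2}. For $r \geq 5$ and generic angular momenta outside the region covered by \eqref{eq:Imin1}, it is the minimum of the algebraic function \eqref{eq:I_roots}, for which we have no closed form.

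Strings with cusps or folds, which include the leading trajectory in $D=4$, are not covered. For these, the two curves meet and the integrand in \eqref{eq:Main} is singular. This is also the origin of the divergence of \eqref{eq:HS} for $J_2 \to 0$, where both curves approach the same great circle. It would be interesting to treat an isolated cusp by a local counterterm, as was done for folds in \cite{SW}.

\appendix

\section{The minimum for three and four planes}
\label{app:Minimum}

Let $\ell = 2$ and $\eps = b_1^2 - b_2^2 \in (0,1)$. The constraints \eqref{eq:Moduli} say that $c := |c_2| \in [0, b_2]$ and $|c_1|^2 = \eps + c^2$, with free phases. We first minimize over the phases. By continuity, we may assume $c > 0$.

After a shift of $x$, we have $\Phi = 1 + \Phi_1 z + t z^2$ with $0<t<1$. Write $\Phi_1 = (1+t)\xi_1 + i(1-t)\xi_2$ and $\xi^2 = \xi_1^2 + \xi_2^2$. The means $m_k$ of $z^k/|\Phi|^2$ satisfy $m_{-k} = \bar m_k$, and $m_k + \bar\Phi_1 m_{k-1} + t m_{k-2} = \delta_{k0}$ for $k \geq 0$. The equations for $k = 0,1,2$ give
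\[
 m_0^{-1} = (1-t^2)(1-\xi^2), \qquad m_1 = -(\xi_1 - i\xi_2) m_0.
\]
In particular, $\xi^2 < 1$. With $T = t + 1/t$, the Fourier coefficients of $|\Phi|^2$ yield
\beq
\label{eq:cT}
 \frac 2c = T + (T+2)\xi_1^2 + (T-2)\xi_2^2, \qquad \frac{|c_1|^2}{c^2} = (T+2)^2 \xi_1^2 + (T-2)^2 \xi_2^2.
\eeq
By \eqref{eq:I_roots}, $I = (|\Phi_1|^2 + 4t^2) m_0 + 4t \Re(\bar\Phi_1 m_1)$. This can be written as $I + 2 = \sqrt{T^2-4} \, U/W$, where
\begin{align*}
 U &= 2T - (T+2)\xi_1^2 - (T-2)\xi_2^2 = 3T - \frac 2c, \\
 W &= (T^2-4)(1-\xi^2) = 3T^2 - \frac{4T}{c} + \frac{|c_1|^2}{c^2} - 4.
\end{align*}

As the phases vary at fixed $c$, $T$ sweeps out an interval. On it, $U \geq 2T(1-\xi^2)$. Also $U \geq (T-2) + (T+2)(1-\xi^2)$, which implies $U^2 \geq 4W$. Hence
\[
 \frac{\ud}{\ud T} \log(I+2) = \frac{T}{T^2-4} + \frac 3U - \frac{2U}{W} \leq \left( \frac12 + \frac34 - 2 \right) \frac UW < 0.
\]
By \eqref{eq:cT}, we have $4(T-2)\xi_2^2 = (T+2)(2/c - T) - |c_1|^2/c^2$. The derivative of this expression is $2/c - 2T - 2 < 0$. The value $\xi_2 = 0$ is attained for real $c_1$ and $c_2 = -c$. It therefore belongs to the largest $T$ and the smallest $I$.

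For these phases, let $s^2 = F(0) F(\pi) = 1 - \eps + 2c$, with $s>0$. Then $s = \frac c2 (T+2)(1-\xi^2) = c(T+1) - 1$. The quantities in \eqref{eq:G} become $A = 2c(T+2)$ and $B = 2c(T-2)$, and $I + 2 = G(s)$. It remains to minimize $G$ between $s_0 = \sqrt{1-\eps}$ and $\sqrt{(1+b_2)^2 - b_1^2}$.

We claim that $\log G$ is strictly convex on the interval where $s \geq s_0$ and $B > 0$. This interval contains $s=1$ and all admissible values of $s$. On it, $A \geq B$, $A \geq (1+s)^2$ and $s < \frac53$. We have
\begin{align*}
 (\log G)' &= \frac{1+s}{A} + \frac{3s-1}{B} + \frac{6(1-s)}{B+4s} - \frac 1s, \\
 (\log G)'' &= \left( \frac 1A - \frac{2(1+s)^2}{A^2} + \frac 3B - \frac{6}{B+4s} \right) + \left( \frac{2(3s-1)^2}{B^2} - \frac{36(1-s)^2}{(B+4s)^2} \right) + \frac{1}{s^2}.
\end{align*}
The first bracket is at least
\[
 \frac 2B - \frac{6}{B+4s} = \frac{(B-4s)^2 + 8s^2}{3sB(B+4s)} - \frac{1}{3s} > - \frac{1}{3s}.
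\]
For $1 \leq s < \frac53$, the second bracket is positive, since $3s - 1 > 6(s-1)$. For $s<1$, we have $B + 4s > 2$, so it is at least $-9(1-s)^2 \geq -\frac{9}{16 s^2}$. In both cases, $(\log G)'' > 0$. Finally,
\[
 (\log G)'(s_0) = - \frac{(1-s_0)(1 + 2s_0 + 3s_0^2)}{s_0(1+s_0)(1+3s_0)} < 0, \qquad (\log G)'(1) = \frac{\eps(4+3\eps)}{(4+\eps)(4-3\eps)} > 0.
\]
There is thus a unique critical point $s_*$, it lies in $(s_0, 1)$, and \eqref{eq:Imin2} follows.

\section{The trace anomaly}
\label{app:Anomaly}

The formula \eqref{eq:Anomaly} is well known for scalar fields \cite{Moretti}. As its mass term enters the coefficient $26-D$, we verify it for the operator \eqref{eq:mu}.

The point-split stress tensor has the component $T_{++} = \Tr [\nabla_+ \nabla_+' (w-h)]$. Hence $\del_- T_{++} = 2 \Tr [\nabla_- \nabla_+ \nabla_+' (w-h)]$. We eliminate $\nabla_- \nabla_+$ by means of \eqref{eq:mu} and use $Lw = 0$. Then $\del_- T_{++} + e^\phi \del_+ (e^{-\phi} T_{+-})$ equals the classical force terms, due to the mass matrix and the normal curvature, plus the defect $- \frac12 \Tr [\nabla_+' L h]$.

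With $\lambda = \log|\Delta^+\Delta^-| + \psi$, \eqref{eq:L} and \eqref{eq:V} give
\[
 - \pi L h = V \del_+\del_-\psi - \frac1\kappa \sum_\pm \del_\pm \lambda \; K_\mp \otimes P(x') u_\pm(\sigma^\pm).
\]
From \eqref{eq:Frame}, we have $\nabla_+ K_- = 0$ and
\[
 \left[ \nabla_+' \, P(x') u_+(\sigma^+) \right] = - K_+, \qquad
 \left[ \nabla_+' \frac{P(x') u_+(\sigma^+)}{\Delta^+} \right] = \frac12 \left( \nabla_+ K_+ - \del_+\phi \, K_+ \right).
\]
The corresponding limits with $u_-(\sigma^-)$ and $\Delta^-$ vanish. By the symmetry of $\psi$, $[\del_+' \del_+ \del_- \psi] = \frac12 \del_- [\del_+ \del_+' \psi]$. Using \eqref{eq:psi}, we obtain
\[
 - \frac12 \Tr [\nabla_+' L h] = (\del_+ - \del_+\phi) \left( \frac{D-2}{24\pi} \del_+\del_-\phi - \frac{1}{16\pi} \Tr\mu \right) = \frac14 e^\phi \del_+ \cA.
\]
This is cancelled by adding $\frac12 \bar g_{+-} \cA = - \frac14 e^\phi \cA$ to $T_{+-}$. The same holds with $+$ and $-$ exchanged.

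\begin{thebibliography}{99}

\bibitem{HS} S.~Hellerman and I.~Swanson, \emph{String theory of the Regge intercept}, Phys.\ Rev.\ Lett.\ \textbf{114} (2015) 111601, arXiv:1312.0999.

\bibitem{PS} J.~Polchinski and A.~Strominger, \emph{Effective string theory}, Phys.\ Rev.\ Lett.\ \textbf{67} (1991) 1681.

\bibitem{KZ} M.~Kozo\v{n} and J.~Zahn, \emph{The semi-classical energy of closed Nambu-Goto strings}, arXiv:1610.02813.

\bibitem{SW} J.~Sonnenschein and D.~Weissman, \emph{On the quantization of folded strings in non-critical dimensions}, arXiv:2006.14634.

\bibitem{KT} T.~W.~B.~Kibble and N.~Turok, \emph{Self-intersection of cosmic strings}, Phys.\ Lett.\ B \textbf{116} (1982) 141.

\bibitem{BRZ} D.~Bahns, K.~Rejzner and J.~Zahn, \emph{The effective theory of strings}, Commun.\ Math.\ Phys.\ \textbf{327} (2014) 779.

\bibitem{Zahn} J.~Zahn, \emph{The semi-classical energy of open Nambu-Goto strings}, arXiv:1605.07928.

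\bibitem{HW} S.~Hollands and R.~M.~Wald, \emph{Local Wick polynomials and time ordered products of quantum fields in curved spacetime}, Commun.\ Math.\ Phys.\ \textbf{223} (2001) 289.

\bibitem{FT} E.~S.~Fradkin and A.~A.~Tseytlin, \emph{On quantized string models}, Annals Phys.\ \textbf{143} (1982) 413.

\bibitem{AK} O.~Aharony and Z.~Komargodski, \emph{The effective theory of long strings}, JHEP \textbf{05} (2013) 118, arXiv:1302.6257.

\bibitem{HMMS} S.~Hellerman, S.~Maeda, J.~Maltz and I.~Swanson, \emph{Effective string theory simplified}, arXiv:1405.6197.

\bibitem{DFG} S.~Dubovsky, R.~Flauger and V.~Gorbenko, \emph{Effective string theory revisited}, JHEP \textbf{09} (2012) 044, arXiv:1203.1054.

\bibitem{BM} T.~Basile and C.~Markou, \emph{Closed string trajectories from a new ``tiling''}, arXiv:2606.04088.

\bibitem{DHZ} S.~Dubovsky, G.~Hern\'andez-Chifflet and S.~Zare, \emph{3D Yang-Mills glueballs vs closed effective strings}, arXiv:2104.02154.

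\bibitem{JNO} R.~L.~Jerrard, M.~Novaga and G.~Orlandi, \emph{On the regularity of timelike extremal surfaces}, Commun.\ Contemp.\ Math.\ \textbf{17} (2015) 1450048.

\bibitem{NT} L.~Nguyen and G.~Tian, \emph{On smoothness of timelike maximal cylinders in three dimensional vacuum spacetimes}, arXiv:1201.5183.

\bibitem{Simon} B.~Simon, \emph{Orthogonal Polynomials on the Unit Circle, Part 1}, American Mathematical Society (2005).

\bibitem{DHN} R.~F.~Dashen, B.~Hasslacher and A.~Neveu, \emph{Particle spectrum in model field theories from semiclassical functional integral techniques}, Phys.\ Rev.\ D \textbf{11} (1975) 3424.

\bibitem{Moretti} V.~Moretti, \emph{Comments on the stress-energy tensor operator in curved spacetime}, Commun.\ Math.\ Phys.\ \textbf{232} (2003) 189.

\bibitem{HW05} S.~Hollands and R.~M.~Wald, \emph{Conservation of the stress tensor in perturbative interacting quantum field theory in curved spacetimes}, Rev.\ Math.\ Phys.\ \textbf{17} (2005) 227.

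\bibitem{Polyakov} A.~M.~Polyakov, \emph{Quantum geometry of bosonic strings}, Phys.\ Lett.\ B \textbf{103} (1981) 207.

\bibitem{CT} T.~L.~Curtright and C.~B.~Thorn, \emph{Symmetry patterns in the mass spectra of dual string models}, Nucl.\ Phys.\ B \textbf{274} (1986) 520.

\end{thebibliography}

\end{document}
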